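\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Riesz bases with parentheses for almost periodic operators]
{Riesz bases with parentheses for Schr\"odinger operators with complex almost periodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-d^2/dx^2+v(x)$ on $\R$, where $v$ is a sufficiently smooth complex quasi-periodic potential with Diophantine frequencies; limit-periodic potentials are allowed as well. We prove that $L$ is similar to a direct integral of finite matrices, apart from a bounded summand which is absent if $v$ is small. Thus the Bloch waves form a Riesz basis with finite parentheses, and the spectral expansion converges unconditionally. On a ball of potentials the parentheses are fixed and the similarity is holomorphic in $v$.

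In general the size of the parentheses cannot be bounded. For two frequencies and Fourier coefficients with power asymptotics, they can be removed only if the leading coefficients in opposite directions are complex conjugate.
\end{abstract}

\maketitle

\section{Introduction}

The periodic root functions of a Hill operator with a complex potential need not form a basis. They do form a Riesz basis with parentheses, each parenthesis but the first holding two functions \cite{Sh}. General criteria for removing the parentheses were found in \cite{DM12,GT12}. Djakov and Mityagin \cite{DM14} made them explicit for classes of potentials $v=\sum V(k)e^{ikx}$ in weighted spaces, where the condition is
\begin{equation}\label{DM}
|V(-2n)|\asymp |V(2n)|.
\end{equation}
On the whole line, Gesztesy and Tkachenko \cite{GT09} characterized the Hill operators that are spectral of scalar type. Veliev gave conditions on $V$ for this to hold at high energies \cite{V1}, and constructed expansions with parentheses in general \cite{V2}. All these results rest on Floquet theory, which replaces $L$ by operators with discrete spectrum.

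A second line of research concerns almost periodic potentials, for which there is no such reduction and the resonances are dense. For real analytic quasi-periodic $v$ with Diophantine frequencies, Dinaburg and Sinai \cite{DS} constructed Bloch waves. Eliasson \cite{E92} proved that the spectrum is purely absolutely continuous at high energies, and at all energies if $v$ is small; see also \cite{DG}, and \cite{Cai} for finite smoothness. In this theory the eigenfunction expansion comes from the spectral theorem. For complex $v$ the spectrum, as a set, has been determined for several special classes \cite{Sa,BG,WYZ,WYZ2}. X.~Wang, You and Zhou point out in \cite[Section 1]{WYZ} that no spectral theorem has been established for non-self-adjoint almost periodic operators, and that there may be none.

This paper proves such a theorem in both of Eliasson's regimes, with no symmetry or support condition on $V$. The real line is divided into blocks
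$$
B=\{t\pm\nu_1/2\pm\dots\pm\nu_r/2\},
$$
where the $\nu_i$ belong to the frequency module. An operator close to the identity transforms $L$ into the direct integral of matrices acting on these blocks (Theorem~\ref{main}). It follows that the Bloch waves $\psi_\xi$ exist for almost every quasi-momentum $\xi$ and give, for small $v$, the unconditionally convergent expansion
$$
f=\frac1{2\pi}\int_\R\Big(\frac1{\#B(\xi)}\sum_{\zeta\in B(\xi)}\psi_\zeta\int_\R f\psi_{-\zeta}\,dx\Big)d\xi .
$$
There are no eigenvalues, and the spectrum is nowhere dense in $\mathbb C$. For large $v$ the same holds for the high energy part of $L$ (Theorem~\ref{bloch}).

We then return to the question of \cite{DM14}. With two frequencies and power weights, a condition like \eqref{DM} is no longer enough for removing the parentheses: the leading Fourier coefficients must be complex conjugate (Theorem~\ref{rigid}). Section 5 gives a family in which only the self-adjoint operators have a Riesz basis of Bloch waves, and a trigonometric polynomial for which parentheses of bounded size do not suffice on any interval.

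The iteration that we use is a block diagonalization of KAM type, in the spirit of \cite{E97,PS}. Clusters that double at each resonance are familiar from \cite{Si,DG}. The new difficulty is that the blocks are not normal, so that their pseudospectra have to be kept apart. We do this with no information on the eigenvalues, by using a quantitative form of the fact that a second order equation cannot have three independent solutions. This is also why the blocks do not depend on $v$.

\section{Preliminaries}

Let $\Gamma$ be an additive subgroup of $\R$ in which every $\nu$ has an \emph{order} $[\nu]$, with $[0]=0$, $[-\nu]=[\nu]\ge1$ for $\nu\ne0$, and $[\mu+\nu]\le[\mu]+[\nu]$. We assume that for some $c_0,d\ge1$
\begin{equation}\label{dio}
\#\{\nu:[\nu]\le N\}\le c_0N^d\ \ (N\ge1),\qquad
c_0^{-1}[\nu]^{-d}\le|\nu|\le c_0[\nu]\ \ (\nu\ne0).
\end{equation}
The main example is $\Gamma=\{m\cdot\omega:m\in\Z^n\}$ with a Diophantine vector $\omega$ and $[m\cdot\omega]=\sum|m_i|$. The dyadic rationals, with $[\nu]$ equal to $|\nu|$ plus the denominator of $\nu\neq0$, give limit-periodic potentials. We consider $L=L(v)=\Lambda+v$ with domain $H^2(\R)$, where $\Lambda=-d^2/dx^2$ and
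$$
v(x)=\sum_{\nu\in\Gamma}V(\nu)e^{i\nu x},\qquad \|v\|_r=\sum_\nu(1+[\nu])^r|V(\nu)|.
$$

Put $e_\xi=e^{i\xi x}$, and let $\M$ denote the mean value over $\R$. For $g=\sum\hat g(\xi)e_\xi$ we write $\|g\|^2=\sum|\hat g(\xi)|^2=\M(|g|^2)$. The space of such sums with exponents in $S$ is $\ell^2(S)$.

A \emph{kernel} is a function $A(\xi,\xi')$ of real $\xi,\xi'$ with $\xi-\xi'\in\Gamma$, such that each diagonal $\xi\mapsto A(\xi+\nu,\xi)$ is continuous outside a countable set. The order of an entry is $[\xi-\xi']$. Set
$$
\|A\|_r=\sum_\nu(1+[\nu])^r\sup_\xi|A(\xi+\nu,\xi)|,\qquad A^t(\xi,\xi')=A(-\xi',-\xi).
$$
These are Banach algebra norms, and
\begin{equation}\label{tame}
\|AB\|_r\le2^r(\|A\|_r\|B\|_0+\|A\|_0\|B\|_r).
\end{equation}
The formula $\widehat{Ag}(\xi)=\sum_{\xi'}A(\xi,\xi')\hat g(\xi')$ defines an operator of norm at most $\|A\|_0$ on $\ell^1(\R)$, on $\ell^2(\R)$ and, through the Fourier transform, on $L^2(\R)$. We have $\M(g\,Ah)=\M(h\,A^tg)$. Multiplication by $v$ has the kernel $V(\xi-\xi')$, and $v^t=v$.

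If $\|W\|_2<\infty$, then $W$ is bounded on $H^2(\R)$ and maps exponentials to $C^2$-functions. If also $\|Y\|_0<\infty$, then
\begin{equation}\label{conj}
e^{-W}(\Lambda+Y)e^W=\Lambda+Y+\int_0^1e^{-\tau W}[\Lambda+Y,W]e^{\tau W}d\tau .
\end{equation}

For $E\in\mathbb C$ put $\lambda=\max(1,|E|^{1/2})$ and $\vec y=(y,y'/\lambda)$. Let $\mathcal T(T)$ be the supremum of the norms of the transfer matrices $\vec y(x_0)\mapsto\vec y(x)$ of the equation $Ly=Ey$ over $|x-x_0|\le T$. The idea of bounding them by means of one approximate solution is taken from \cite{AJ}.

\begin{Lemma}\label{growth}
Let $\sup|v|+\big|E-|E|\big|\le C_0$ and $G,T\ge1$. Suppose $\psi\in C^2(\R)$ satisfies $G^{-1}\le|\vec\psi|\le G$ and $|(L-E)\psi|\le G^{-5}T^{-2}$ on $\R$. Then $\mathcal T(T)\le CG^4T$, where $C=C(C_0)$.
\end{Lemma}

\begin{proof}
The equation reads $\vec y\,'=A\vec y$, with $\operatorname{tr}A=0$ and $\|A+A^*\|\le C$. The vector $\Psi=\vec\psi$ solves exactly the system with matrix $\tilde A=A+(\Psi'-A\Psi)\Psi^*/|\Psi|^2$, and $\|\tilde A-A\|\le G^{-4}T^{-2}$.

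Let $Y$ solve this system, $|Y(x_0)|=1$, and write $Y=\alpha\Psi+Y^\perp$ with $Y^\perp\perp\Psi$. For $|x-x_0|\le T$, Liouville's formula gives $|\Psi||Y^\perp|=|\det(\Psi,Y)|\le CG$. Also
$$
\alpha'=\langle(\tilde A+\tilde A^*)Y^\perp,\Psi\rangle/|\Psi|^2 .
$$
Hence $|\alpha'|\le CG^3$ and $|Y|\le CG^4T$. By Gronwall's inequality the same bound, with another $C$, holds for the original system.
\end{proof}

For an operator $M$ let $\rho(M)=\inf\|Mg\|/\|g\|$. The next lemma is a quantitative form of Rosenblum's theorem \cite{Ro}, which says that $Y\mapsto M'Y-YM$ is invertible if the bounded operators $M,M'$ have disjoint spectra.

\begin{Lemma}\label{sylv}
Let $M$ be a finite matrix within distance $C_0$ of a scalar, $M'$ a bounded operator, and $0<\eta<1$. Suppose $M'-E$ is invertible whenever $\rho(M-E)\le\eta$. Then the unique solution of $M'Y-YM=F$ is
\begin{equation}\label{contour}
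Y=\frac1{2\pi i}\oint(M'-E)^{-1}F(E-M)^{-1}dE,
\end{equation}
where the cycle has length at most $C(C_0)/\eta$ and $\eta/2\le\rho(M-E)\le\eta$ on it.
\end{Lemma}

\begin{proof}
The function $E\mapsto\rho(M-E)$ is $1$-Lipschitz. In a grid of mesh $\eta/4$ take the closed squares that meet $\{\rho\le\eta/2\}$. There are at most $C\eta^{-2}$ of them, and $\rho\le\eta$ on their union. Its boundary is the required cycle. Substitution shows that \eqref{contour} solves the equation.
\end{proof}

\section{Resonances and blocks}

Fix $b>0$. Put $a=10d^2$ and $s=40000a$, and let $j_0$ be the least integer with $(3/2)^{j_0}\ge800a$. For a large $N_0$ set
$$
N_{j+1}=N_j^{3/2},\quad n_j=N_j^{9/8},\quad T_j=N_j^{2a},\quad \eta_j=T_j^{-50},\quad\epsilon_j=\eta_j^{20}.
$$
Until the end of the proof of Theorem~\ref{main}, constants $C$ depend only on $c_0,d,b$, and $o(1)$ is a quantity that tends to $0$ as $N_0\to\infty$, uniformly in all other parameters. Note that $N_1+\dots+N_j\le2N_j$ and $4^{j+1}\le N_j^{o(1)}$.

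For $i\ge1$ choose $\delta_i\in[N_i^{-a}/2,N_i^{-a}]$ so that
\begin{equation}\label{delta}
|\delta_i-\mu/2|\ge N_j^{-a}\qquad\text{for all }j>i,\ [\mu]\le2N_j .
\end{equation}
This is possible, since the excluded set has measure at most $C\sum_{j>i}N_j^{d-a}=o(1)N_i^{-a}$. The \emph{zones of level} $j\ge1$ are the intervals $|t-\nu/2|<\delta_j$ with $0<[\nu]\le N_j$. By \eqref{dio} they are disjoint and lie at distance at least $N_j^{-d}/C$ from $0$.

For $\xi\in\R$ put $t_0(\xi)=\xi$. If $t_{j-1}(\xi)$ lies in the zone of level $j$ with center $\nu/2$, put $\nu_j(\xi)=\nu$ and say that $\xi$ has a \emph{resonance} at level $j$. Otherwise put $\nu_j(\xi)=0$. In both cases let $t_j=t_{j-1}-\nu_j/2$. The \emph{block of level} $j$ and the \emph{block} of $\xi$ are
$$
B_j(\xi)=\Big\{t_j(\xi)+\tfrac12\sum_{i\le j}\pm\nu_i(\xi)\Big\},\qquad B(\xi)=\bigcup_jB_j(\xi),
$$
where all choices of signs are taken. Clearly $B_j(\xi)\subset B_{j+1}(\xi)$ and $B_j(-\xi)=-B_j(\xi)$. Differences of points of $B_j(\xi)$ have order at most $2N_j$.

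\begin{Lemma}\label{blocks}
(a) If $\zeta=t_j(\xi)+\frac12\sum_{i\le j}\sigma_i\nu_i(\xi)$ with $\sigma_i=\pm1$, then $\nu_i(\zeta)=\sigma_i\nu_i(\xi)$ for $i\le j$. Thus the blocks of level $j$ form a partition of $\R$, and $t_j$, $\nu_{j+1}$ are constant on each of them.

(b) We have $\#B_j(\xi)\le2^{(j+1)/2}$. If $i$ is the level of the first resonance of $\xi$, then each $\zeta\in B(\xi)$ is within $\delta_i$ of $\pm\nu_i(\xi)/2$. In particular, $|\zeta^2-\xi^2|\le1$.

(c) $B(\xi)$ is finite for almost every $\xi$, and $B(\xi)=\{\xi\}$ outside a set of finite measure.
\end{Lemma}

\begin{proof}
(a) Call $(t;\nu_1,\dots,\nu_j)$, with $[\nu_i]\le N_i$, admissible if it equals $(t_j(\xi);\nu_1(\xi),\dots,\nu_j(\xi))$ for some $\xi$. This means that, for each $i$, the point $t+\frac12\sum_{l>i}\nu_l$ lies in $(-\delta_i,\delta_i)$ if $\nu_i\ne0$, and lies in no zone of level $i$ if $\nu_i=0$. As $t$ varies, admissibility can change only at the points $\pm\delta_i+\mu/2$ with $i\le j$, $[\mu]\le2N_j$. By \eqref{delta}, no zone of level $j+1$ contains such a point.

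Suppose that changes of signs of the $\nu_i$ preserve admissibility for length $j$, and let $(t;\nu_1,\dots,\nu_{j+1})$ be admissible. Then so is $(t+\nu_{j+1}/2;\nu_1,\dots,\nu_j)$, and the first $j$ signs may be changed. If $\nu_{j+1}\ne0$, the points $\pm t+\nu_{j+1}/2$ lie in the same zone, so $(-t;\nu_1,\dots,\nu_{j+1})$ is admissible. By the symmetry $\xi\mapsto-\xi$, so is $(t;-\nu_1,\dots,-\nu_{j+1})$. This completes the induction.

(b) A resonance at level $i$ gives $|t_i|<\delta_i$, so $t_i$ is too close to $0$ to lie in a zone of level $i+1$. Hence resonances never occur at consecutive levels. The other claims follow from (a) and $|\nu_i|\le c_0N_i$.

(c) If $\nu_j(\xi)\ne0$, then $\xi$ is within $\delta_j$ of a point $\mu/2$ with $[\mu]\le2N_j$. Such $\xi$ form a set of measure at most $CN_j^{d-a}$, and these bounds are summable.
\end{proof}

For large potentials the low energies have to be set aside. After $N_0$ is fixed, choose a large $K$ with $|K-\nu/2|\ge N_j^{-2d}$ for all $j\ge1$ and $[\nu]\le N_j$; this excludes only a set of finite measure. Put $\Delta(\zeta)=\big||\zeta|-K\big|$. By Lemma~\ref{blocks}(b), each block lies inside or outside $(-K,K)$, and $\Delta$ varies on it by a factor at most $2$. Moreover, $\Delta\ge\delta_i$ on a block whose first resonance has level $i$.

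Let $Z_j$ be the union of the blocks of level $j$ that meet $\{|\xi|\le K-4^{-j}\}$. Then $Z_j=-Z_j\subset\{|\xi|\le K-4^{-j}/2\}$. Therefore the sets $Z_j$ increase to $(-K,K)$, and
\begin{equation}\label{far}
|\zeta|-\sup Z_j\ge\max\big(4^{-j-1},\Delta(\zeta)\big)\qquad\text{for }\zeta\notin Z_{j+1}.
\end{equation}
For small potentials we take instead $K=0$ and $Z_j=\emptyset$.

Let $B$ be a block of level $j$ and $i\le j$. We say that a set $S$ is \emph{$i$-separated} from $B$ if $\dist(S,B\cup-B)\ge\delta_{i+1}$, and $\dist(B_*,-B_*)\ge\delta_{i+1}$ for every block $B_*\subset B$ of level $i$.

\begin{Lemma}\label{geom}
(a) Let $B,B'$ be blocks of level $j$ lying in different blocks of level $j+1$. Suppose that $\xi-\xi'\in\Gamma$ and $[\xi-\xi']\le n_j$ for some $\xi\in B$, $\xi'\in B'$. Then one of $B,B'$ is $i$-separated from the other for some $i\le j$.

(b) If $K>0$, $j\ge j_0$, and a block $B$ of level $j$ lies outside $Z_{j+1}$, then $Z_j$ is $i$-separated from $B$ for some $i\le j-j_0$.
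\end{Lemma}

\begin{proof}
(a) Let $t=t_j(\xi)$ and $t'=t_j(\xi')$. Suppose first that one of them, say $t$, satisfies $|t|\ge\delta_{j+1}$. We show that $i=j$ works. By \eqref{dio}, $\dist(B,B')\ge\delta_{j+1}$. For $\zeta\in B$ and $\zeta'\in B\cup B'$ we have $\zeta+\zeta'=2t-\mu$ with $[\mu]\le n_j+6N_j\le N_{j+1}$. If $|\zeta+\zeta'|<\delta_{j+1}$, then $\mu\ne0$, $\nu_{j+1}(\zeta)=\mu$ and $\zeta'=2t_{j+1}(\zeta)-\zeta$. So $\zeta'\in B_{j+1}(\zeta)$, which excludes $\zeta'\in B'$, and $\nu_{j+1}(\zeta')=-\mu$, which excludes $\zeta'\in B$.

Now let $|t|,|t'|<\delta_{j+1}$. The number $2t-2t'\in\Gamma$ has order at most $N_{j+1}$, so $t=t'$ by \eqref{dio}. Since $B\ne B'$, at least one of these blocks has a resonance of level at most $j$. Let $i+1$ be the last such level, attained, say, by $B$. For distinct $\zeta,\zeta'\in B\cup B'$ the order of $2(\zeta-\zeta')$ is at most $4N_{i+1}$, so $|\zeta-\zeta'|\ge3\delta_{i+1}$. For $\zeta\in B$, the point $-\zeta$ is within $2\delta_{i+1}$ of $2t-\zeta$. The latter belongs to $B$ but not to $B_i(\zeta)$, since it has the opposite $\nu_{i+1}$. Hence $B'$ is $i$-separated from $B$.

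(b) If $B$ has a resonance of level at most $j-j_0$, let $i+1$ be the first one; then $\Delta\ge\delta_{i+1}$ on $B$. Otherwise let $i=j-j_0$; then $4^{-j-1}\ge\delta_{i+1}$. In both cases the blocks of level $i$ in $B$ are single points with $|\zeta|>K-1$, and \eqref{far} applies.
\end{proof}

\section{Main results}

\begin{Theorem}\label{main}
Assume \eqref{dio} and let $s=4\cdot10^5d^2$. For every $b>0$ the blocks and the number $K$ can be chosen so that the following holds. For every complex potential with $\|v\|_s<b$ there are kernels $U$ and $X$ such that

(a) $U^{-1}L(v)U=\Lambda+X$, where $\|U-1\|_2\le1/10$, $U^{-1}=U^t$, $X^t=X$ and $\|X\|_0\le b+1$;

(b) $X(\xi,\xi')=0$ unless $\xi,\xi'$ lie in the same block or both lie in $(-K,K)$;

(c) the entries of $U$ and $X$ are holomorphic functions of $v$.

If $b\le b_0(c_0,d)$, one can take $K=0$.
\end{Theorem}

\begin{proof}
The \emph{cells of level} $j$ are the set $Z_j$ and the blocks of level $j$ outside $Z_j$. We construct kernels $U_j,X_j$ with $U_j^{-1}LU_j=\Lambda+X_j$, $U_j^{-1}=U_j^t$ and $X_j^t=X_j$. Write $X_j=D_j+R_j$, where $D_j$ consists of the entries with both arguments in one cell of level $j$. The inductive estimates are
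\begin{equation}\label{ind}
\begin{gathered}
\|R_j\|_0\le\epsilon_j,\qquad\|X_j\|_s\le N_j^{s+1},\\
\|X_j-X_{j-1}\|_0\le2\epsilon_{j-1},\qquad\|U_j-U_{j-1}\|_2\le\epsilon_{j-1}^{1/2}\quad(j\ge1),
\end{gathered}
\end{equation}
together with $\|X_0\|_0\le b+\epsilon_0$ and $\|U_0-1\|_2\le\epsilon_0$. They imply
\begin{equation}\label{cons}
\|U_j-1\|_2=o(1),\quad\|X_j\|_0\le b+1,\quad\|X_j-D_l\|_0\le4\epsilon_l\quad(l\le j).
\end{equation}
For a block $B$ of level $j$ let $M^j_B$ be the compression of $\Lambda+X_j$ to $\ell^2(B)$. By Lemma~\ref{blocks}(b), $\|M^j_B-\xi^2\|\le C$ for $\xi\in B$. The matrix $M^j_{-B}$ is the transpose of $M^j_B$.

\smallskip
\emph{Step 1: the start.} If $b$ is small, take the $N_0$ that corresponds to $b=1$, require $b\le\epsilon_0$, and put $K=0$, $U_0=1$, $X_0=v$.

In general, let $F$ consist of the entries of $v$ with $0<[\xi-\xi']\le N_0$ and $|\xi+\xi'|\ge K$. Put $W(\xi,\xi')=-F(\xi,\xi')/(\xi^2-\xi'^2)$ at these entries, $W=0$ elsewhere, and $U_0=e^W$. Then $W^t=-W$, $[\Lambda,W]=-F$ and $\|W\|_s\le CN_0^d/K$. By \eqref{conj}, $\|X_0-(v-F)\|_s\le CN_0^d/K$. If $K$ is large, every nonzero off-diagonal entry of $v-F$ has order greater than $N_0$ or has both arguments in $Z_0$. So the estimates hold for $j=0$.

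\smallskip
\emph{Step 2: separation of pseudospectra.} Suppose the levels $0,\dots,j$ are constructed. Let $B$ be a block of level $j$ outside $Z_j$, and let $S$ be $i$-separated from $B$. We claim that
\begin{equation}\label{sep}
\rho(M_B^j-E)\le\eta_j\quad\Longrightarrow\quad\|(\Lambda+X_j-E)g\|\ge2\eta_i\|g\|
\end{equation}
for all finite sums $g\in\ell^2(S)$.

For an interval $I$ write $\langle f,h\rangle_I=|I|^{-1}\int_If\bar h$ and $|f|_I^2=\langle f,f\rangle_I$. Then
\begin{equation}\label{orth}
|\langle e_\xi,e_\zeta\rangle_I|\le4N_l^{-a/2}\qquad\text{if }|I|=T_l,\ |\xi-\zeta|\ge\delta_{l+1}.
\end{equation}
The points of a block of level $l$ are at least $\delta_{l+1}$ apart. So $|h|_I=(1+o(1))\|h\|$ if $|I|=T_l$ and $h$ has its exponents in such a block.

Assume $\rho(M_B^j-E)\le\eta_j$; then $\big|E-|E|\big|\le C$. By \eqref{cons}, for every $l\le j$ there are a block $B^l\subset B$ of level $l$ and a unit vector $g_l\in\ell^2(B^l)$ with $\|(M^l_{B^l}-E)g_l\|\le2\eta_l$. Put $\psi_l=U_lg_l$. Since $(L-E)\psi_l=U_l\big((M^l_{B^l}-E)g_l+R_lg_l\big)$, estimates in $\ell^1$ give
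\begin{equation}\label{quasi}
\sup|(L-E)\psi_l|\le T_l^{-49},\qquad\sup|\vec\psi_l|\le C2^l.
\end{equation}
Here the derivative is bounded by means of the equation and the inequality $\sup|\psi'|^2\le4\sup|\psi|\sup|\psi''|$. Further, $\psi_l-g_l=\sum_\mu e_\mu h_\mu$ with $h_\mu\in\ell^2(B^l)$ and $\sum\|h_\mu\|\le\|U_l-1\|_0$. Hence on \emph{every} interval $I$ of length $T_l$
\begin{equation}\label{window}
|\psi_l-g_l|_I=o(1),\qquad|\psi_l|_I=1+o(1).
\end{equation}

Next we show that
\begin{equation}\label{poly}
\mathcal T(T_l)\le T_l^6\qquad(l\le j).
\end{equation}
Since $g_0$ is a single exponential, $|\psi_0|\ge1/2$ on $\R$. So Lemma~\ref{growth} with $G=C$ gives \eqref{poly} for $l\le3$. Suppose \eqref{poly} holds for some $l$. By \eqref{window}, within distance $T_l$ of any $x$ there is a point where $|\psi_l|\ge1/2$. Duhamel's formula gives $1/2\le T_l^6(|\vec\psi_l(x)|+T_l^{-48})$. Thus Lemma~\ref{growth} applies to $\psi_l$ with $G=3T_l^6$ and $T=T_{l+4}=T_l^{81/16}$. It yields $\mathcal T(T_{l+4})\le CT_l^{24}T_{l+4}\le T_{l+4}^6$, and \eqref{poly} follows by induction.

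Now suppose that $g$ violates \eqref{sep}, and put $f=U_jg$. Set $g_+=g_i$ and $\psi_+=\psi_i$. By transposition there is a unit vector $g_-\in\ell^2(-B^i)$ for which $\psi_-=U_ig_-$ also satisfies \eqref{quasi} and \eqref{window} with $l=i$. For $I=[y,y+T_i]$ consider
$$
Q(y)=|f-g|_I^2+T_i^{98}\,|(L-E)f|_I^2+\sum_{\zeta\in B^i\cup-B^i}|\langle g,e_\zeta\rangle_I|^2 .
$$
By Parseval's identity and \eqref{orth}, the mean of $Q$ over $y$ is $o(1)\|g\|^2$, while the mean of $|g|_I^2$ is $\|g\|^2$. After rescaling $g$, we can therefore fix $I$ with $|g|_I=1$ and $Q=o(1)$.

By \eqref{orth} and \eqref{window}, the Gram matrix of $\psi_+,\psi_-,f$ on $I$ is $1+o(1)$. Some combination $h$ of these three functions, with a unit vector of coefficients, has $h(y)=h'(y)=0$. Duhamel's formula and \eqref{poly} give
$$
1+o(1)=|h|_I\le T_i^7\,|(L-E)h|_I\le CT_i^{-42}.
$$
This contradiction proves \eqref{sep}.

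\smallskip
\emph{Step 3: the commutator equation.} The entries of $X_j$ of order greater than $n_j$ have total $\|\cdot\|_0$-norm at most $N_j^{s+1}n_j^{-s}\le\epsilon_j^2$. Let $D$ be $D_j$ without these entries. Let $F$ consist of the entries of $X_j$ of order at most $n_j$ whose arguments lie in different cells of level $j+1$. Then $\|F\|_0\le\epsilon_j$. We solve
\begin{equation}\label{hom}
[\Lambda+D,W]=-F .
\end{equation}
Call two cells of level $j$ \emph{linked} if they lie in different cells of level $j+1$ and contain points whose difference has order at most $n_j$. Equation \eqref{hom} splits into one equation of the type in Lemma~\ref{sylv} for each pair of cells. We put $W=0$ on pairs that are not linked. We claim that on linked pairs there is a unique solution, and that
\begin{equation}\label{W}
|W(\xi,\zeta)|\le C\eta_j^{-3}\epsilon_j\exp\big(-N_j^{-4/3}[\xi-\zeta]\big).
\end{equation}

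For two linked blocks $B,B'$, Lemma~\ref{geom}(a) and \eqref{sep} show that $\rho(M^j_B-E)$ and $\rho(M^j_{B'}-E)$ are never both at most $\eta_j$. Lemma~\ref{sylv} gives \eqref{W}, because only orders up to $n_j+4N_j$ occur.

The other linked pairs consist of $Z_j$ and a block $B$ outside $Z_{j+1}$. Let $J$ be the restriction of $\Lambda+D$ to $\ell^2(Z_j)$, and let $\rho(M_B^j-E)\le\eta_j$. Then
\begin{equation}\label{J}
\|(J-E)^{-1}\|\le N_j^{1/8}.
\end{equation}
Indeed, if $j<j_0$ and $K$ is large, \eqref{far} gives $|E|\ge\|J\|+1$. If $j\ge j_0$, Lemma~\ref{geom}(b) and \eqref{sep} give $\rho(J-E)\ge\eta_{j-j_0}\ge N_j^{-1/8}$. Since $J^t=J$, the adjoint satisfies the same bound, and \eqref{J} follows.

To obtain decay we use the argument of Combes and Thomas \cite{CT}. Fix $\zeta\in B$. On $\zeta+\Gamma$ consider the weight $u(\xi)=\exp(N_j^{-4/3}\min([\xi-\zeta],n))$, with $n$ arbitrary. Then $\|uJu^{-1}-J\|\le Cn_jN_j^{-4/3}\le\frac12N_j^{-1/8}$, so $\|u(J-E)^{-1}u^{-1}\|\le2N_j^{1/8}$. Also $u\le2$ on the exponents of $F\ell^2(B)$. Inserting this in \eqref{contour} and letting $n\to\infty$, we get \eqref{W} for $\xi\in Z_j$, $\zeta\in B$. The opposite pair is handled by transposition.

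Uniqueness implies $W^t=-W$. It also implies that $W$ is a kernel. Indeed, for $\xi$ outside a countable set, the functions $\nu_l$, the indicators of $Z_j,Z_{j+1}$ and the diagonals of $X_j$ are continuous at all points of $\xi+\Gamma$. Each entry of \eqref{hom} involves finitely many entries of $W$. So, as $\xi'\to\xi$, every entrywise limit point of $W(\xi'+\mu,\xi'+\mu')$ satisfies \eqref{hom} and \eqref{W}, vanishes on unlinked pairs, and hence equals $W(\xi+\mu,\xi+\mu')$.

\smallskip
\emph{Step 4: the next level.} By \eqref{W} and \eqref{dio},
$$
\sum_\nu e^{[\nu]/N_{j+1}}\sup_\xi|W(\xi+\nu,\xi)|\le CN_j^{2d}\eta_j^{-3}\epsilon_j\le\epsilon_j^{4/5}.
$$
The left side is an algebra norm. Hence $\|e^{\tau W}-1\|_r\le CN_{j+1}^r\epsilon_j^{4/5}$ for $|\tau|\le1$ and $0\le r\le s$. Put $U_{j+1}=U_je^W$. By \eqref{conj} and \eqref{hom},
$$
X_{j+1}=D-\int_0^1e^{-\tau W}Fe^{\tau W}d\tau+e^{-W}(X_j-D)e^W .
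$$
From \eqref{tame} we get $\|X_{j+1}\|_s\le C(N_j^{s+1}+N_{j+1}^s)\le N_{j+1}^{s+1}$. Since $\|X_j-D\|_0\le2\epsilon_j$, we also get $\|X_{j+1}-(X_j-F)\|_0\le C\epsilon_j^{9/5}$. The nonzero entries of $X_j-F$ between different cells of level $j+1$ have order greater than $n_j$. Therefore $\|R_{j+1}\|_0\le\epsilon_j^2+C\epsilon_j^{9/5}\le\epsilon_{j+1}$, and \eqref{ind} holds for $j+1$.

The limits $U=\lim U_j$ and $X=\lim X_j$ satisfy (a) and (b). The cells do not depend on $v$. On each linked pair, $W$ is obtained by inverting a bounded operator that is holomorphic in $v$. All bounds are uniform for $\|v\|_s<b$, so (c) follows by induction and uniform convergence.
\end{proof}

Holomorphy carries the theorem over to weighted spaces. For instance, if $v$ is analytic or of Gevrey class and $b$ is large enough, then so are the Bloch waves constructed below.

\begin{Corollary}\label{weights}
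(a) Let $\Omega\ge1$ be a submultiplicative weight on $\Gamma$ with $\Omega(0)=1$. If $\sum\Omega(\nu)(1+[\nu])^s|V(\nu)|\le b/4$, then
$$
\sum_\nu\Omega(\nu)\sup_\xi|Y(\xi+\nu,\xi)|\le C(b)\qquad\text{for }Y=U,\ U^{-1},\ X .
$$

(b) If $\|v\|_s\le b/4$ and $V$ is supported in an additive semigroup $\Pi$, then $U-1$ and $X$ are supported on $\{\xi-\xi'\in\Pi\}$.
\end{Corollary}

\begin{proof}
By continuity and Fatou's lemma we may assume that $V$ has finite support. Expand $Y=\sum_kY_kV^k$ in a Taylor series, where $k=(k_\nu)$ is a multi-index. If $V$ is multiplied by a character $\chi$ of $\Gamma$, every kernel in the construction is multiplied by $\chi(\xi-\xi')$. So $Y_k$ is supported on the diagonal $\xi-\xi'=\sum k_\nu\nu$. Cauchy's estimate on the polydisc with radii $b\,k_\nu|k|^{-1}(1+[\nu])^{-s}$ gives
$$
\sup|Y_k|\le C(b)\Big(\frac eb\Big)^{|k|}\frac{|k|!}{k!}\prod_\nu(1+[\nu])^{sk_\nu}.
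$$
By the multinomial theorem, the sum in (a) is at most $C(b)\sum_n(e/4)^n$. Part (b) follows because $U=1$ and $X=0$ for $v=0$.
\end{proof}

Put $\Xi=\{|\xi|\ge K\}$. Call a Borel set $S\subset\Xi$ \emph{saturated} if it is a union of blocks. Let $P(S)=U1_SU^{-1}$, where $1_S$ is the Fourier multiplier. By Theorem~\ref{main}, $P$ is a strongly countably additive projection-valued measure on saturated sets. It commutes with $L$, and $\|P(S)\|\le2$. Let $\mathcal H$ be the range of $P(\Xi)$. On the kernel of $P(\Xi)$ the operator $L$ is bounded, and $\mathcal H=L^2(\R)$ if $K=0$.

\begin{Theorem}\label{bloch}
Under the assumptions of Theorem~\ref{main} the following holds.

(a) For almost every $\xi\in\Xi$ there are a number $E(\xi)=E(-\xi)$ and a solution of $L\psi_\xi=E(\xi)\psi_\xi$, measurable in $\xi$, such that
$$
\psi_\xi=e^{i\xi x}\sum_{\mu\in\Gamma}c_\mu(\xi)e^{i\mu x},\qquad\sum(1+[\mu])^2|c_\mu(\xi)|<\infty,
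$$
and $\M(\psi_\xi\psi_{-\xi})=1$, $\|\psi_\xi\|=\|\psi_{-\xi}\|$.

(b) The transform $\tilde f(\xi)=\int f\psi_{-\xi}\,dx$ extends from $L^1\cap L^2$ to $L^2(\R)$, continuously for local convergence in measure. For $f\in L^2(\R)$ and every bounded saturated set $S$,
\begin{equation}\label{expansion}
P(S)f(x)=\frac1{2\pi}\int_S\Big(\frac1{\#B(\xi)}\sum_{\zeta\in B(\xi)}\tilde f(\zeta)\psi_\zeta(x)\Big)d\xi,
\end{equation}
and the integral converges absolutely. For $f\in\mathcal H$ and any partition of $\Xi$ into countably many such sets, the sum of these integrals converges to $f$ unconditionally in $L^2(\R)$.

(c) The operator $L|_{\mathcal H}$ has no eigenvalues. Its spectrum is the essential range of $E(\xi)$, and it is nowhere dense in $\mathbb C$.
\end{Theorem}

\begin{proof}
For a finite block $B\subset\Xi$ let $M_B$ be the restriction of $\Lambda+X$ to $\ell^2(B)$. By Theorem~\ref{main} and Lemma~\ref{blocks}(c), $L|_{\mathcal H}$ is similar to the direct integral of the matrices $M_B$ over the least points of the finite blocks.

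(a) Let $B=B(\xi)$ be finite and $2\xi\notin\Gamma$. An eigenvalue $E$ of $M_B$ is also one of $M_{-B}$. Applying $U$ to the eigenvectors, we get solutions $\psi,\psi^*$ of $Ly=Ey$ with exponents in the distinct cosets $\pm\xi+\Gamma$. They are independent, and so span all solutions. Hence $E$ has geometric multiplicity one, and
\begin{equation}\label{wr}
w:=i(\psi\psi^{*\prime}-\psi'\psi^*)=\sum_\zeta2\zeta\,\hat\psi(\zeta)\hat\psi^*(-\zeta)\ne0 .
\end{equation}

We show that multiple eigenvalues occur only for countably many $\xi$. Otherwise uncountably many $\xi$ have the same set $B(\xi)-\xi$ and an eigenvalue $E_\xi$ of the same multiplicity $r\ge2$. Identify $\xi+\Gamma$ with $\Gamma$, so that $L$ acts as $L_\xi=(\xi+\mu)^2+v$. Let $\Phi_\xi$ be the columns of $U$, and $\Theta_\xi$ the rows of $U^{-1}$, indexed by $B(\xi)$. With $M_\xi=M_{B(\xi)}$ we have $L_\xi\Phi_\xi=\Phi_\xi M_\xi$ and $\Theta_\xi L_\xi=M_\xi\Theta_\xi$.

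The data $(\xi,E_\xi,M_\xi,\Phi_\xi)$ lie in a separable space, where the columns carry the weighted $\ell^1$-norm from (a). So one of them is the limit of others, with $\xi'=\xi+\varepsilon$ and $0\ne\varepsilon\to0$. Then $G=\Theta_\xi\Phi_{\xi'}\to1$, and
$$
GM_{\xi'}-M_\xi G=\Theta_\xi(L_{\xi'}-L_\xi)\Phi_{\xi'}=\varepsilon Q+o(\varepsilon),\qquad Q=\Theta_\xi\,2(\xi+\mu)\Phi_\xi .
$$
Thus the characteristic polynomials satisfy
$$
p_{\xi'}(z)=p_\xi(z)-\varepsilon\operatorname{tr}\big(Q\operatorname{adj}(z-M_\xi)\big)+o(\varepsilon).
$$
At $z=E_\xi$ the adjugate has rank one, and the trace is a nonzero multiple of $w$; call it $c\neq0$. From $p_{\xi'}^{(r-1)}(E_{\xi'})=0$ we get $E_{\xi'}-E_\xi=O(\varepsilon)$. Then $0=p_{\xi'}(E_{\xi'})=O(\varepsilon^r)-c\varepsilon+o(\varepsilon)$, which is impossible.

For the remaining blocks, match the eigenvalues of $M_B$, in lexicographic order, with the points $\zeta\in B$, in order of increasing $|\zeta|$. This defines $E(\zeta)=E(-\zeta)$. Choose eigenvectors $g_\zeta$ measurably, with $\M(g_\zeta g_{-\zeta})=1$ and $\|Ug_\zeta\|=\|Ug_{-\zeta}\|$, and put $\psi_\zeta=Ug_\zeta$.

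(b) Let $h(\xi)=\int(U^{-1}f)e_{-\xi}\,dx$ be the Fourier transform of $U^{-1}f$. Since $U^t=U^{-1}$,
\begin{equation}\label{transform}
\tilde f(\zeta)=\sum_{\xi\in B(\zeta)}\hat g_{-\zeta}(-\xi)h(\xi),
\end{equation}
and this gives the extension. The systems $g_\zeta$ and $g_{-\zeta}$, $\zeta\in B$, are biorthogonal, so $\sum_{\zeta\in B}\tilde f(\zeta)\psi_\zeta=\sum_{\zeta\in B}h(\zeta)Ue_\zeta$. Averaging over blocks preserves integrals over $S$, because points of a block differ by translations from a countable group. As $|Ue_\zeta|\le2$, the integral in \eqref{expansion} converges absolutely, and the right side equals $\frac1{2\pi}\int_Sh(\xi)Ue_\xi\,d\xi=P(S)f$. The last claim is the countable additivity of $P$.

(c) A given $E$ is an eigenvalue of $M_{B(\xi)}$ only for $\xi$ in at most two cosets of $\Gamma$. So the direct integral has no eigenvalues. Its spectrum clearly contains the essential range of $E(\xi)$.

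Conversely, let $z$ be in the spectrum. For each $j$ we have $\rho(M_{B(\xi)}-z)\le\epsilon_j$ on a set of positive measure. For such a block $B$, \eqref{cons} gives $\zeta\in B$ with $\rho(M^j_{B_j(\zeta)}-z)\le5\epsilon_j$. For an $n\times n$ matrix $M$,
$$
\dist(z,\operatorname{Sp}M)^n\le|\det(M-z)|\le\rho(M-z)\|M-z\|^{n-1}.
$$
Apply this to $M^j_{B_j(\zeta)}$ and $z$, then to $M^{j+1}_{B_{j+1}(\zeta)}$ and the eigenvalue just found, and so on. By \eqref{cons} and Lemma~\ref{blocks}(b), we obtain in the limit an eigenvalue of $M_B$ whose distance from $z$ is at most
$$
C\sum_{l\ge j}(5\epsilon_l)^{2^{-(l+2)/2}}.
$$
This tends to $0$ as $j\to\infty$, since $3/2>\sqrt2$. So $z$ is in the essential range.

Finally, take $\xi$ as in (a), and let $\psi_\pm=\psi_{\pm\xi}$ and $w$ be as in \eqref{wr}. Write a solution of $Ly=E'y$ as $(y,y')=\alpha_1(\psi_+,\psi_+')+\alpha_2(\psi_-,\psi_-')$. Then
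$$
\alpha'=\frac{i(E'-E(\xi))}{w}\begin{pmatrix}\psi_+\psi_-&\psi_-^2\\-\psi_+^2&-\psi_+\psi_-\end{pmatrix}\alpha .
$$
The matrix is almost periodic with mean $\operatorname{diag}(1,-1)$. Let $E'=E(\xi)-i\varepsilon wz$ with $|z-1|<1/2$. By averaging, the propagator over any interval of length $1/\varepsilon$ tends uniformly to $\operatorname{diag}(e^z,e^{-z})$ as $\varepsilon\downarrow0$. So for small $\varepsilon$ it preserves and expands the cone $|\alpha_1|\ge|\alpha_2|$, and its inverse does the same for the opposite cone. Thus there is no nonzero bounded solution. These open discs of values $E'$ therefore miss the spectrum, and they accumulate at $E(\xi)$. Since every point of the spectrum is a limit of such points $E(\xi)$, the spectrum has no interior.
\end{proof}

We say that the Bloch waves form a \emph{Riesz basis}, without parentheses, if $f\mapsto\tilde f$ is an isomorphism of $\mathcal H$ onto $L^2(\Xi)$. By \eqref{transform}, this means that the bases $(g_\zeta)_{\zeta\in B}$ have essentially bounded Riesz constants. In particular, $\|\psi_\xi\|$ must be essentially bounded. For real $v$ the functions $\psi_\zeta$, $\zeta\in B$, are orthonormal, so the Bloch waves do form a Riesz basis.

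\begin{Theorem}\label{rigid}
Let $\Gamma=\Z+\alpha\Z$, where $\alpha$ is Diophantine, and $[m+n\alpha]=|m|+|n|$. Let $\sigma>2s+4$ and $V(\nu)=O([\nu]^{-\sigma})$, and take $b\ge8\|v\|_s$. Suppose that
\begin{equation}\label{cpm}
[\nu]^\sigma V(\pm\nu)\to c_\pm\quad\text{when $\nu=m+n\alpha$ stays bounded and }n\to+\infty .
\end{equation}
If $c_-\ne\overline{c_+}$, then $\|\psi_\xi\|$ is not essentially bounded, and the Bloch waves do not form a Riesz basis.
\end{Theorem}

We first describe what one more resonance does to a pair of Bloch waves. For a given $\xi$ put $\psi_\pm=\psi_{\pm\xi}$, and define
$$
\begin{gathered}
p_\pm=\psi_\pm(0),\qquad w=i(\psi_+\psi_-'-\psi_+'\psi_-),\\
\beta^\pm=\frac{c_\pm p_\mp^2}{w},\qquad A_t=\begin{pmatrix}t&\beta^+\\\beta^-&-t\end{pmatrix}.
\end{gathered}
$$

\begin{Lemma}\label{onemore}
In the setting of Theorem~\ref{rigid}, almost every $\xi\in\Xi$ has the following property. Let $t\ne0$ be real, let $z\ne0$ be an eigenvalue of $A_t$, and let $r,l$ be right and left eigenvectors with $l_1r_1+l_2r_2=1$. Then there are points $\xi_k$, outside any prescribed null set, and numbers $\kappa_k$ such that
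$$
\kappa_k\psi_{\xi_k}\to r_1\psi_++r_2\psi_-,\qquad\kappa_k^{-1}\psi_{-\xi_k}\to l_1\psi_-+l_2\psi_+\qquad\text{in }C^1_{loc}.
$$
The norms of the left sides tend to $|r|\,\|\psi_\xi\|$ and $|l|\,\|\psi_\xi\|$.
\end{Lemma}

\begin{proof}
Let $B=B(\xi)$ be finite, with simple eigenvalues, and put $t_*=\lim t_j(\xi)$. We may assume that $|\xi|>K$, that all $\nu_j$ and all diagonals of $U,X$ are continuous on $\pm\xi+\Gamma$, and that
\begin{equation}\label{tstar}
|2t_*-\mu|\ge c(1+[\mu])^{-d-1}\qquad(\mu\in\Gamma).
\end{equation}
By \cite[Theorem 440]{HW} there are $\nu=m+n\alpha$ with $n\to+\infty$ and $|\nu-2t_*|<3/n$. All limits below are taken along this sequence, and constants may depend on $\xi,t,v$. Put $\varepsilon=[\nu]^{-\sigma}$.

A zone of level $j$ can meet $[-2|t|\varepsilon,2|t|\varepsilon]$ only if $N_j^{-d}\le C\varepsilon$. These zones have total length $o(\varepsilon)$. So we can choose $\tau=\varepsilon t+o(\varepsilon)$ outside all zones and outside any given null set. Put
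$$
\theta_1=\nu/2+\tau-t_*,\quad\theta_2=2\tau-\theta_1,\quad S_1=B+\theta_1,\quad S_2=-B+\theta_2 .
$$
We claim that $S=S_1\cup S_2$ is a block. Since $\theta_1\to0$, the point $\xi+\theta_1$ has the same resonances as $\xi$ up to any fixed large level $j_1$, and $t_{j_1}(\xi+\theta_1)=\nu/2+\tau$. Suppose this value lies in a zone with center $\mu/2$ and level $j>j_1$, where $N_j<[\nu]$. Then $c_0^{-1}(2[\nu])^{-d}\le|\nu-\mu|\le2\delta_j+2|\tau|$. Hence $[\nu]^{-1}\le CN_j^{-a/d}$ and $|2t_*-\mu|\le CN_j^{-a/d}$, which contradicts \eqref{tstar} if $j_1$ is large. So the next resonance is $\nu$, at the first level $j$ with $N_j\ge[\nu]$; note that $|\tau|<\delta_j$. By the choice of $\tau$ it is the last one. This proves the claim.

Let $v^\circ$ be the part of $v$ with orders at most $N=[\nu]/\log^2[\nu]$. Then $\|v-v^\circ\|_s=o(\sqrt\varepsilon)$. By Cauchy's estimates, the kernels $U^\circ,X^\circ$ of $v^\circ$ satisfy $\|U-U^\circ\|_2+\|X-X^\circ\|_0=o(\sqrt\varepsilon)$. Corollary~\ref{weights} with $\Omega(\mu)=2^{[\mu]/N}$ shows that the entries of $X^\circ$ between $S_1$ and $S_2$ are $o(\varepsilon)$.

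The compressions of $\Lambda+X^\circ$ to $S_1$ and $S_2$ tend to $M_B$ and $M_{-B}$. So they have simple eigenvalues $E_1,E_2\to E(\xi)$. Apply $U^\circ$ to the eigenvectors, and to those of the transposed matrices on $-S_1,-S_2$. We obtain functions $\varphi_i,\varphi_i^*$ $(i=1,2)$ with $\M(\varphi_i^*\varphi_j)=\delta_{ij}$, which solve $L(v^\circ)y=E_iy$ up to $o(\varepsilon)$ in $\ell^1$. They can be normalized so that
\begin{equation}\label{limits}
e_{-\theta_1}\varphi_1,\ e_{\theta_2}\varphi_2^*\to\psi_+,\qquad e_{-\theta_2}\varphi_2,\ e_{\theta_1}\varphi_1^*\to\psi_- .
\end{equation}
Since $\|U^\circ\|_2\le2$, this convergence holds for the coefficients at $\pm\xi+\mu$ in $\ell^1$ with weight $1+[\mu]$.

Compare the coefficients of $e_{2\tau}$ in the relation $(\varphi_1\varphi_2'-\varphi_1'\varphi_2)'=(E_1-E_2)\varphi_1\varphi_2+o(\varepsilon)$. This gives
\begin{equation}\label{diag}
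E_1-E_2=2\varepsilon tw+o(\varepsilon).
\end{equation}
Next, \eqref{limits} shows that $\varphi_1^*\varphi_2=\sum_\mu u_\mu e_{\mu-\nu}$, where $\sum(1+[\mu])|u_\mu|\le C$ and the $u_\mu$ tend to the coefficients of $e_{2t_*}\psi_-^2$. The coefficients of $v-v^\circ$ are $O(\varepsilon\log^{2\sigma}[\nu])$. So in $\M((v-v^\circ)\varphi_1^*\varphi_2)=\sum_\mu u_\mu(V-V^\circ)(\nu-\mu)$ the terms with $[\mu]>[\nu]/2$ contribute $o(\varepsilon)$. To the other terms we apply \eqref{cpm} and dominated convergence. The same argument applies to $\varphi_2^*\varphi_1$, while for $\varphi_i^*\varphi_i$ only coefficients of order greater than $N$ contribute. Thus
\begin{equation}\label{offdiag}
\big(\M((v-v^\circ)\varphi_i^*\varphi_j)\big)_{i,j}=\varepsilon\begin{pmatrix}0&c_+p_-^2\\c_-p_+^2&0\end{pmatrix}+o(\varepsilon).
\end{equation}

Two eigenvalues of $M_S$ tend to $E(\xi)$, and the others stay away from it. The image under $U$ of the corresponding spectral subspace is an $L$-invariant plane. It has a basis $\phi_j=\varphi_j+o(\sqrt\varepsilon)$, in $\ell^2$ and in $C^1$, with $\M(\varphi_i^*\phi_j)=\delta_{ij}$. By \eqref{diag} and \eqref{offdiag}, the matrix of $L$ in this basis is
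$$
\big(\M(\varphi_i^*L\phi_j)\big)_{i,j}=\tfrac12(E_1+E_2)+\varepsilon w\,(A_t+o(1)).
$$
The corresponding plane for $-S$ has the dual basis $\varphi_i^*+o(1)$. The eigenvalue $z$ of $A_t$ is simple, so the right and left eigenvectors converge to $r$ and $l$. They define multiples of Bloch waves $\psi_{\pm\xi_k}$ with $\xi_k\in S$, and \eqref{limits} gives the stated limits. The norms converge as stated because $\varphi_1,\varphi_2$, and likewise $\varphi_1^*,\varphi_2^*$, become orthogonal as $[\nu]\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Suppose that $\|\psi_\xi\|$ is essentially bounded; we prove that $c_-=\overline{c_+}$. Since $\|\psi_\xi\|\ge1$, Lemma~\ref{onemore} bounds the norm $|r||l|$ of the projection
\begin{equation}\label{proj}
(r_il_j)_{i,j}=\tfrac12(1+A_t/z),\qquad z^2=t^2+\beta^+\beta^- .
\end{equation}
Hence $\|A_t\|^2\le C|t^2+\beta^+\beta^-|$ for almost every $\xi$ and, by continuity, for all real $t$. Taking $t=0$ and $t^2=|\beta^+\beta^-|$, we get, uniformly in $\xi$,
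\begin{equation}\label{ratio}
|\beta^+|\asymp|\beta^-|,\qquad|\arg\beta^+\beta^-|\le\pi-c\quad\text{if }\beta^+\beta^-\ne0 .
\end{equation}

If $B(\xi)=\{\xi\}$ and $\xi\to\infty$, then $E(\xi)=\xi^2+O(1)$. The equation shows that the coefficient of $Ue_{\pm\xi}$ at $\pm\xi+\mu$ tends to $0$ for each $\mu\ne0$. As $\|U\|_2\le2$, it follows that
\begin{equation}\label{high}
p_+p_-\to1,\qquad w\sim2\xi .
\end{equation}
By \eqref{ratio}, either $c_+=c_-=0$ and we are done, or $c_+c_-\ne0$. In the latter case fix $c_*$ with $c_*^2=c_+c_-$, and put
$$
h=c_*p_+p_-/w,\qquad q=(c_++c_-)/(2c_*),
$$
so that $h^2=\beta^+\beta^-$. By \eqref{proj}, along the points $\xi_k$ of Lemma~\ref{onemore} the values of $p_+p_-$, $w$ and $h$ tend respectively to
\begin{equation}\label{renorm}
p_+p_-(1+qh/z),\qquad wt/z,\qquad h_1=h\,(z+qh)/t .
\end{equation}

Let $\Phi$ be the essential range of $\arg h^2$ on the set where $h\ne0$. By \eqref{ratio} and \eqref{high}, it is a compact subset of $(-\pi,\pi)$ that contains $\arg c_*^2$. The last formula in \eqref{renorm} is homogeneous under real dilations of $(h,t,z)$. So by continuity, if $h\neq0$ is any number with $\arg h^2\in\Phi$ and $|t|$ is large, then $\arg h_1^2\in\Phi$. For $z=t\sqrt{1+h^2/t^2}$ and $t\to\pm\infty$,
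$$
\operatorname{Im}\frac{h_1}h=\frac{\operatorname{Im}(qh)}t+\frac{\operatorname{Im}h^2}{2t^2}+O(t^{-4}).
$$
If $\arg h^2=\max\Phi$, this must be nonpositive for both signs of $t$. Hence $\operatorname{Im}(qh)=0$ and $\max\Phi\le0$. In the same way $\min\Phi\ge0$. Thus $\Phi=\{0\}$, and the numbers $h$, $q$, $c_*$ are real.

Suppose $|q|>1$. Take $\xi$ with $h\ne0$, and choose $t=h\sqrt{q^2-1}$ and $z=-qh$. By \eqref{renorm}, one of the two limit functions in Lemma~\ref{onemore} vanishes at $0$. By \eqref{ratio} we have $|p_+|\asymp|p_-|$ at the points $\xi_k$, and $|\kappa_k|^2\to|r|/|l|$. So both limit functions vanish at $0$. This is impossible, since their Wronskian is $-iwt/z\ne0$. Therefore $c_+/c_*+c_*/c_+=2q\in[-2,2]$. Hence $|c_+|=|c_*|$ and $c_-=c_*^2/c_+=\overline{c_+}$.
\end{proof}

\section{Examples}

1. Let $V(\pm2n)=c_\pm n^{-\sigma}$ with $\sigma>0$ and $c_+c_-\ne0$. By \cite{DM14}, the periodic and the antiperiodic root functions of this Hill operator contain Riesz bases. Its analogue with two frequencies behaves differently.

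\begin{Example}
Let $\Gamma=\Z+\sqrt2\,\Z$, $\sigma>2s+4$, $V(0)=0$ and
$$
V(m+n\sqrt2)=c_\pm(|m|+|n|)^{-\sigma}\qquad\text{for }\pm(n\sqrt2-m)>0,
$$
and take $b\ge8\|v\|_s$. Then the Bloch waves form a Riesz basis if and only if $L$ is self-adjoint.
\end{Example}

Indeed, \eqref{cpm} holds, and $v$ is real exactly when $c_-=\overline{c_+}$.
\bigskip

2. For a periodic potential the blocks have at most two points. We now show that in general no regrouping of the Bloch waves gives parentheses of bounded size. For a finite set $G\subset(\xi+\Gamma)\cap\Xi$ consider the operator
$$
P_Gg=\sum_{\zeta\in G}\M(g\psi_{-\zeta})\psi_\zeta
$$
on $\ell^2(\xi+\Gamma)$. If $G$ is a block, then $\|P_G\|\le2$. The potential below is a two-frequency version of those of Gasymov \cite{Ga}. The number $\pi$ is Diophantine by \cite{Ma}.

\begin{Proposition}
Let $v=\gamma(e^{ix}+e^{-i\pi x})$ with $\gamma\ne0$, let $\Gamma=\Z+\pi\Z$, and take $b\ge4\|v\|_s$. For every $N$, each interval in $\Xi$ has a subinterval on which, for almost every $\xi$, the conditions $\xi\in G$ and $\|P_G\|\le N$ imply $\#G>N$.
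\end{Proposition}

\begin{proof}
Let $\Pi$ be the semigroup of numbers $m-n\pi$ with integers $m,n\ge0$ and degree $m+n\ge1$. By Corollary~\ref{weights}(b), the matrices $M_B$ are triangular. Hence $E(\zeta)=\zeta^2$, and the exponents of $\psi_\zeta$ lie in $\zeta+(\Pi\cup\{0\})$. Its coefficients satisfy
$$
(\zeta^2-(\zeta+\mu)^2)c_\mu=\gamma(c_{\mu-1}+c_{\mu+\pi}),\qquad c_0(\zeta)c_0(-\zeta)=1 .
$$
Solving this recursion, we find for $\nu\in\Pi$ of degree $r$ that
\begin{equation}\label{paths}
P_G(\xi+\nu,\xi)=\gamma^r\sum\ \sum_{l:\,\xi+\mu_l\in G}\ \prod_{k\ne l}\frac1{z_l-z_k},\qquad z_k=(\xi+\mu_k)^2 .
\end{equation}
The outer sum is over the paths $0=\mu_0,\mu_1,\dots,\mu_r=\nu$ with steps $1$ and $-\pi$.

We claim that if $\xi$ is close enough to $-\nu/2$ and $\|P_G\|\le N$, then $G$ contains both or neither of $\xi$ and $\xi+\nu$. We use induction on $r$. At $\xi=-\nu/2$, we have $z_k=z_l$ for $k<l$ exactly when $\mu_k+\mu_l=\nu$. For such a pair other than $(0,r)$, the point $\xi+\mu_k$ is close to $-(\mu_l-\mu_k)/2$. By induction, both of its terms or neither occur in \eqref{paths}. Together they form a divided difference, which is bounded. So if $G$ contains exactly one of $\xi$ and $\xi+\nu$, then
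$$
P_G(\xi+\nu,\xi)=\pm\frac{\gamma^r\beta_\nu}{z_0-z_r}+O(1),\qquad\beta_\nu=\sum\ \prod_{k=1}^{r-1}\frac1{\mu_k(\nu-\mu_k)} .
$$
The number $\beta_\nu$ is the value at $-\pi$ of a rational function with rational coefficients, and this function is positive at $1$. As $\pi$ is transcendental, $\beta_\nu\ne0$. So the entry tends to infinity as $\xi\to-\nu/2$, which proves the claim.

The points $-\nu/2$, $\nu\in\Pi$, are dense in $\R$. Choosing $N$ nested intervals around $N$ different points of this kind, we obtain an interval on which $G$ must contain $N$ points besides $\xi$.
\end{proof}
\bigskip

3. No attempt has been made to optimize $s$. For large $v$ the theorems say nothing about the bounded low energy part of $L$. There one cannot expect an expansion in Bloch waves in general, since large real quasi-periodic potentials can already have localized eigenfunctions at low energies.

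\end{document}
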